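\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Eint}{E_{\mathrm{int}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{\bf\Large Nonlinear interaction energies in paranematic colloids\\ at all separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

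\begin{document}
\maketitle

\begin{abstract}
We study finitely many smooth, uniformly convex particles in $\R^n$, immersed in a liquid crystal above the nematic--isotropic transition. The bulk potential is not linearized and need not be convex.

We prove that the interaction energy is a sum of pair terms, each equal to an explicit curvature factor times an integral of the interaction energy of two parallel plates. The estimate is uniform in the number of particles and in their separations, from contact to infinity. If $\e^2$ is the ratio of the coherence length to the particle size, the relative error is $O(\e)$. It is $O(\e^2)$ if the potential is convex or the gaps exceed a fixed multiple of the coherence length. Both rates are optimal. This extends the linear two-disk theorem of Golovaty, Taylor, Venkatraman and Zarnescu, and confirms their conjectures on the nonlinear and the many-particle problems.
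\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

Above the temperature of the nematic--isotropic transition, a colloidal particle that orders the liquid crystal on its surface is surrounded by a thin corona of \emph{paranematic} order. Particles whose coronas overlap exert forces on each other. Physicists have computed these forces by trial functions, multipole expansions and superposition \cite{BSZ,Stark,GFS}, usually keeping only the quadratic part of the Landau--de Gennes potential. Our aim is to compute the interaction energy rigorously for the nonlinear model, for any number of particles and at all separations.

The mathematical study of the problem was begun by Golovaty, Taylor, Venkatraman and Zarnescu \cite{GTVZ}, who proposed the planar model
\begin{equation}\label{e.W}
\int \frac12|\nabla u|^2+\frac1{4\e^4}W(u),\qquad W(u)=k|u|^2-2|u|^4+|u|^6,\quad u\in\R^2 .
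\end{equation}
Here $k$ depends on the temperature, and $u=0$ is the only global minimum of $W$ exactly when $k>1$. Their main results \cite[Theorems 1.1 and 1.3]{GTVZ} concern the \emph{linearized} problem with $k=2$, outside two unit disks at distance $2b\e^2$, with Dirichlet data $g_1,g_2$. For $1\ll b\ll\e^{-2}$ they find that the correction to the self-energies is
\begin{equation}\label{e.old}
-\frac{2\sqrt\pi\,e^{-2b}}{\e}\,g_1(p)g_2(q)+O\Bigl(\frac{e^{-4b}+b\e^2e^{-2b}}{\e}\Bigr),
\end{equation}
where $p,q$ are the closest points of the disks. For $b=O(1)$ they give a formal expansion. They conjecture that the far-field interaction in the nonlinear problem depends on distance as in the linear one, and that the interaction of several particles is concentrated in the necks between them.

We work in a setting that also contains the Landau--de Gennes model. Let $n\ge2$, and let $V:\R^m\to\R$ be real analytic with
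\begin{equation}\label{e.V}
V(\xi)=\tfrac12|\xi|^2+O(|\xi|^3)\ \text{ as }\xi\to0,\qquad V(\xi)>0\ \text{ for }\xi\ne0,\qquad \xi\cdot\nabla V(\xi)\ge0\ \text{ for large }|\xi|.
\end{equation}
We take the thickness of the corona as the unit of length, so that the particles have size $R:=\e^{-2}$ and the energy is
\[
E(u;\Omega):=\int_\Omega\frac12|\nabla u|^2+V(u).
\]
The model \eqref{e.W} corresponds to $V_k:=W/(2k)$, after a change of $\e$ by a constant factor (which is $1$ when $k=2$). We allow every $k>1$. The potential $V_k$ is convex only for $k\ge12/5$; the condition $k>4/3$ of \cite{GTVZ} makes it increasing along rays. Thus we cannot assume that minimizers are unique.

The answer is expressed through two one-dimensional problems. The first is
\[
\phi(g):=\min\{E(v;(0,\infty)):v\in H^1,\ v(0)=g\}.
\]
\begin{definition}
A value $g\in\R^m$ is \emph{nondegenerate} if this problem has a unique minimizer $U(\cdot\,;g)$ and the second variation at $U$ is coercive on $H^1_0(0,\infty)$. The \emph{far-field amplitude} of $g$ is $A(g):=\lim_{t\to\infty}e^tU(t;g)$.
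\end{definition}
Every value is nondegenerate if $V$ is radial, as $V_k$ is, or convex. So is homeotropic anchoring in the Landau--de Gennes model (Section~\ref{s.models}). The second problem is that of two parallel plates at distance $h$, whose interaction energy per unit area is
\[
P(h;g_1,g_2):=\min\{E(v;(0,h)):v(0)=g_1,\ v(h)=g_2\}-\phi(g_1)-\phi(g_2).
\]

The particles are pairwise disjoint sets $B_i=R\hat B_i$, $i=1,\dots,N$. Each $\hat B_i$ is a smooth compact convex body with principal curvatures in $[1/\Lambda,\Lambda]$. The boundary data are $g_i(x)=\hat g_i(x/R)$, where $\hat g_i$ is smooth on $\partial\hat B_i$ and takes values in a fixed compact set $\cG$ of nondegenerate values. With $\Omega:=\R^n\setminus\bigcup_iB_i$, the interaction energy is
\[
\Eint:=\min E(u;\Omega)-\sum_i\min E(u;\R^n\setminus B_i),
\]
all minima being taken over $H^1$ maps with the given boundary data.

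For $i\neq j$ let $2b_{ij}:=\dist(B_i,B_j)$, and let $p_{ij}$ be the point of $B_i$ closest to $B_j$. Let $\kappa_{ij}>0$ be the Weingarten map of $\partial B_i$ at $p_{ij}$. The maps $\kappa_{ij}$ and $\kappa_{ji}$ act on the same hyperplane. We set
\begin{align*}
\Gamma_{ij}&:=\det(\kappa_{ij}+\kappa_{ji}+2b_{ij}\kappa_{ij}\kappa_{ji})^{-1/2},\\
\Phi_{ij}&:=\Gamma_{ij}\int_{\R^{n-1}}P\bigl(2b_{ij}+\tfrac12|z|^2;\,g_i(p_{ij}),g_j(p_{ji})\bigr)\,dz .
\end{align*}

\begin{theorem}\label{t.main}
There are positive constants $\e_0,b_0,C$ such that for $\e<\e_0$, for every $N$ and for all separations $b_{ij}\in(0,\infty)$,
\begin{equation}\label{e.main}
\Bigl|\Eint-\sum_{i<j}\Phi_{ij}\Bigr|\le C\sum_{i<j}\theta_{ij}\,\Gamma_{ij}e^{-2b_{ij}},\qquad
\theta_{ij}:=\begin{cases}\e^2&\text{if $b_{ij}\ge b_0$ or $V$ is convex},\\ \e&\text{otherwise.}\end{cases}
\end{equation}
The constants depend only on $n,V,\cG,\Lambda$ and on bounds for finitely many derivatives of the $\hat g_i$ and of the second fundamental forms of the $\partial\hat B_i$.
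\end{theorem}

\begin{remark}
The determinant in $\Gamma_{ij}$ equals $\det\kappa_{ij}\det\kappa_{ji}\det(\kappa_{ij}^{-1}+\kappa_{ji}^{-1}+2b_{ij}I)$, so $\Gamma_{ij}$ is comparable to $\e^{1-n}(1+b_{ij}\e^2)^{-(n-1)/2}$. We will see that $P=-2A(g_1)\cdot A(g_2)e^{-h}+O(e^{-3h/2})$ for large $h$. Hence $\Gamma_{ij}e^{-2b_{ij}}$ is the natural size of $\Phi_{ij}$, and $\theta_{ij}$ is a relative error. Each $\Phi_{ij}$ depends only on the geometry and the data at the two ends of one neck. In this sense \eqref{e.main} proves the many-particle conjecture of \cite{GTVZ}.
\end{remark}

In the geometry of \cite{GTVZ} we obtain the following.

\begin{corollary}\label{c.disks}
Consider two disks of radius $\e^{-2}$ in $\R^2$ at distance $2b$, with smooth data. Write $g_1,g_2$ for the values of the data at the closest points.
\begin{enumerate}
\item[(i)] If $V=\frac12|\xi|^2$, then uniformly for $0<b<\infty$,
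\[
\Eint=\frac{\sqrt\pi}{\e\sqrt{1+b\e^2}}\Biggl[(|g_1|^2+|g_2|^2)\sum_{l\ge2\ \mathrm{even}}\frac{e^{-2lb}}{\sqrt l}-2g_1\cdot g_2\sum_{l\ge1\ \mathrm{odd}}\frac{e^{-2lb}}{\sqrt l}+O(\e^2e^{-2b})\Biggr].
\]
\item[(ii)] If $V=V_k$ with $k>1$, then uniformly for $0<b<\infty$,
\[
\Eint=\frac{1}{\e\sqrt{1+b\e^2}}\Bigl[\int_\R P(2b+s^2;g_1,g_2)\,ds+O(\e e^{-2b})\Bigr],
\]
and uniformly for $b\ge b_0$,
\[
\Eint=-\frac{2\sqrt\pi\,e^{-2b}}{\e\sqrt{1+b\e^2}}\Bigl[A(g_1)\cdot A(g_2)+O(\e^2+e^{-b})\Bigr],
\]
where
\begin{equation}\label{e.A}
A(g)=\Biggl(\frac{2k}{k-|g|^2+\sqrt{k\,(k-2|g|^2+|g|^4)}}\Biggr)^{1/2}g .
\end{equation}
\end{enumerate}
\end{corollary}

Part (i) removes both restrictions on $b$ in \eqref{e.old} and reduces the error. It also justifies the formal interaction term of \cite[Section 2.2]{GTVZ}, which is written there for twice the energy. Part (ii) proves the far-field conjecture: the nonlinearity replaces $g$ by $A(g)$. For $k=2$ and $|g_1|=|g_2|=1$, this multiplies the interaction by $4(\sqrt2-1)\approx1.66$, in agreement with the formal decay amplitude computed in \cite{GTVZ}.

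Neither rate in Theorem~\ref{t.main} can be improved.

\begin{theorem}\label{t.sharp}
Consider two disks of radius $\e^{-2}$ in $\R^2$ at distance $2b$, with constant data $g_1=g_2$ of unit length. For some $c>0$ and all small $\e$:
\begin{enumerate}
\item[(i)] if $V=\frac12|\xi|^2$ and $b\ge\log^2R$, then $|\Eint-\Phi_{12}|\ge c\,\e^2\,\Gamma_{12}e^{-2b}$;
\item[(ii)] if $V=V_k$ with $k>1$ fixed and close to $1$, and $b=\frac12$, then $\Eint-\Phi_{12}\ge c\,\e\,\Gamma_{12}e^{-2b}$.
\end{enumerate}
\end{theorem}

The extra energy in (ii) is the tension of the rim of an ordered bridge between the particles. Such bridges are known in the physics literature as capillary condensation \cite{SFY}.

As a formal approximation, the expression $\Phi_{ij}$ has a long history. For $b\ll R$ it is Derjaguin's approximation \cite{Derj}, in the form given by White \cite{White} for general curvatures. Renormalized amplitudes are familiar from the superposition approximation for electric double layers \cite{BLM}. For the Poisson--Boltzmann equation, Schnitzer \cite{Sch} and Schnitzer and Morozov \cite{SM} used matched asymptotics and ray theory to derive an approximation valid at all separations, and $\Gamma_{ij}$ is their geometric factor in different notation. On the rigorous side, single boundary layers for Poisson--Boltzmann equations are analyzed in \cite{LL}, and the far field of one particle in the nematic phase in \cite{ABLV}. We know of no earlier proof of a formula of this type for a nonlinear problem. Our contribution is the proof, with optimal uniform errors, for vector-valued and nonconvex energies. We do not treat weak anchoring or anisotropic elasticity, and our constants involve more derivatives of the data than the $H^1$ norms in \cite[Theorem 1.3]{GTVZ}.

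As in \cite{GTVZ}, we write the minimizer as the sum of the single-particle solutions plus a corrector. In Section~\ref{s.split} this gives an exact formula for $\Eint$, in which the self-energies have cancelled and the corrector solves a variational problem with data concentrated in the necks. The same formula holds for two plates, and Section~\ref{s.two} compares the two formulas slice by slice. Section~\ref{s.many} bounds the energy of the corrector from both sides and proves Theorem~\ref{t.main}. Section~\ref{s.models} treats specific models and optimality. The auxiliary results on one particle and on plates are proved in the appendices.

\section{Splitting of the energy}\label{s.split}

\subsection{Notation and geometry}

Throughout, $R$ is large. The constants $c,C$, and those implied by $\lesssim$ and $O$, have the dependence stated in Theorem~\ref{t.main}.

Fix $M$ such that $\cG\subset\{|\xi|<M\}$ and $\xi\cdot\nabla V(\xi)\ge0$ for $|\xi|\ge M$. Projecting a competitor onto $\{|\xi|\le M\}$ strictly lowers its energy unless it leaves it unchanged. Hence the minimizers we consider exist, satisfy $|u|\le M$, and solve $\Delta u=\nabla V(u)$. All functions below are uniformly bounded, and $V\ge c|\xi|^2$ on bounded sets. We write
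\[
[w]^2:=|\nabla w|^2+|w|^2,\qquad D(\xi,w):=V(\xi+w)-V(\xi)-\nabla V(\xi)\cdot w .
\]
By Taylor's formula, on bounded sets,
\begin{equation}\label{e.D}
D(0,w)=V(w),\qquad|\partial_\xi D|\lesssim|w|^2,\qquad|\partial_wD|\lesssim|w|,\qquad|\partial_w(D(\xi,w)-V(w))|\lesssim|\xi||w| .
\end{equation}

Let $d_i:=\dist(\cdot,B_i)$ and let $\pi_i$ be the projection onto $B_i$. Outside $B_i$, the Jacobian of normal coordinates is $J_i=\det(I+d_i\kappa(\pi_i))$, where $\kappa$ is the Weingarten map. Put $a_i:=J_i^{-1/2}$. Then $a_i$ is comparable to $(1+d_i/R)^{-(n-1)/2}$, and $0\le1-a_i\lesssim d_i/R$. Moreover, for $1\le l\le4$,
\begin{equation}\label{e.symbol}
\begin{gathered}
2\nabla a_i\cdot\nabla d_i+a_i\Delta d_i=0,\\
|\nabla^{l+1}d_i|+|\nabla^l(g_i\circ\pi_i)|+|\nabla^l\log a_i|\lesssim(R+d_i)^{-l}.
\end{gathered}
\end{equation}
The bounds hold because the bodies $\{d_i\le t\}$, scaled by $1/(R+t)$, are uniformly smooth and uniformly convex.

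By Blaschke's rolling theorem, at each boundary point $B_i$ has an inscribed tangent ball of radius $R/\Lambda$ and a circumscribed one of radius $\Lambda R$. Three disjoint balls of radius $r$ cannot all come within $r/10$ of one point. Together with a volume count, this gives, with $c_0:=1/(10\Lambda)$,
\begin{equation}\label{e.pack}
\#\{i:d_i(x)\le c_0R\}\le2,\qquad\sum_ie^{-d_i(x)/8}\le C\qquad(x\in\R^n).
\end{equation}

When a pair $(i,j)$ is fixed we drop the indices from $b,\Gamma,\theta$ and write $\kappa_i=\kappa_{ij}$, $\kappa_j=\kappa_{ji}$. We use coordinates $x=(x',y)$ in which $p_{ij}=(0,-b)$ and $p_{ji}=(0,b)$. Near these points the two boundaries are the graphs $y=-b-\varphi_i(x')$ and $y=b+\varphi_j(x')$. Set
\[
H:=\log^2R,\qquad\rho:=\sqrt R\,\log R .
\]
We call the pair \emph{close} if $2b\le H$, and \emph{far} otherwise. The \emph{neck} of a close pair is
\[
\cN_{ij}:=\{|x'|<4\rho,\ -b-\varphi_i(x')\le y\le b+\varphi_j(x')\},
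\]
and the \emph{inner neck} is its part where $|x'|<\rho$. In the neck $d_i+d_j\lesssim H$. By \eqref{e.pack}, the necks are therefore disjoint, and each is at distance at least $c_0R$ from all other particles.

Let $\Omega_0$ be $\overline\Omega$ with the inner necks removed. The circumscribed balls give $d_i+d_j\ge c\min(|x'|^2/R,|x'|)$, and clearly $d_i+d_j\ge\max(2b,|y|)$. So there is $c_1\in(0,1)$ such that
\begin{equation}\label{e.outside}
d_i+d_j\ge c_1H\quad\text{if the pair is far, if $|x'|\ge\rho$, or if $|y|\ge H$; in particular, on }\Omega_0 .
\end{equation}

We call a quantity \emph{negligible} if it is $O(R^{-2})\sum_{i<j}e^{-9b_{ij}/4}$. Since $e^{-9b/4}\lesssim\Gamma e^{-2b}$, such quantities fit into the error in \eqref{e.main}. From $d_i+d_j\ge2b$ we get $d_i+d_j+b\ge\frac94b+\frac14(d_i+d_j)+\frac18d_i$. Hence
\begin{equation}\label{e.negl}
\int_{\{d_i+d_j\ge c_1H\}}e^{-d_i-d_j-b}\lesssim R^ne^{-c_1H/4}e^{-9b/4}\lesssim R^{-2}e^{-9b/4}.
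\end{equation}
This holds for Lebesgue measure, and also for surface measure on $\{y=0\}$ or on $\partial\Omega$.

\subsection{One particle}

The next two lemmas are proved in Appendix~\ref{a.half}.

\begin{lemma}\label{l.profile}
The set of nondegenerate values is open. On it $U$ and $A$ are smooth, and
$|\partial_t^l\partial_g^\alpha(U(t;g)-A(g)e^{-t})|\le C_{l,\alpha}e^{-2t}$, locally uniformly in $g$.
\end{lemma}

In particular, whatever we prove uniformly on $\cG$ also holds on a neighborhood of $\cG$.

\begin{lemma}\label{l.coercive}
There are $c,C,\delta,\ell_0>0$ such that the following hold whenever $|w|\le3M+2$.
\begin{enumerate}
\item[(a)] $D(\xi,w)\ge c|w|^2$ for $|\xi|\le\delta$.
\item[(b)] If $\ell\ge\ell_0$, $g\in\cG$, and $|S-U(\cdot\,;g)|\le\delta$, $|J-1|\le\delta$ on $(0,\ell)$, then
\[
\int_0^\ell\bigl(\tfrac12|w'|^2+D(S,w)\bigr)J\,dt\ge c\int_0^\ell[w]^2J\,dt-C|w(0)|^2 .
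\]
\end{enumerate}
\end{lemma}

We fix $\ell\ge\ell_0$ so large that $\sum_i|U(d_i;g_i\circ\pi_i)|\le\delta/2$ wherever all $d_i\ge\ell$, and $|U(t;g)|\le\delta/2$ for $t\ge\ell$, $g\in\cG$. This is possible by \eqref{e.pack}. For each $i$ we also fix a minimizer $u_i$ of the single-particle problem in $\R^n\setminus B_i$. The following estimate is proved in Appendix~\ref{a.single}.

\begin{proposition}\label{p.single}
Let $\bar u_i:=a_i\,U(d_i;g_i\circ\pi_i)$. Then
\[
|u_i-\bar u_i|+|\nabla(u_i-\bar u_i)|\lesssim R^{-1}a_ie^{-d_i}\quad\text{in }\R^n\setminus B_i .
\]
In particular $|u_i|+|\nabla u_i|\lesssim e^{-d_i}$.
\end{proposition}

\subsection{An exact formula}

Let $S:=\sum_iu_i$ and $f:=\nabla V(S)-\sum_i\nabla V(u_i)$. By \eqref{e.pack}, $|S|\le2M+1$. By telescoping,
\[
|f|\lesssim\Theta:=\sum_{i<j}e^{-d_i-d_j}.
\]
A map $u=S+w$ satisfies the boundary conditions exactly when $w=-\sum_{j\ne i}u_j$ on each $\partial B_i$. We call such $w\in H^1(\Omega)$ \emph{admissible}, and define
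\[
\cJ(w):=\int_\Omega\tfrac12|\nabla w|^2+D(S,w)+f\cdot w .
\]
For each pair we define the flux through the midplane,
\[
F_{ij}:=\int_{\{y=0\}}\bigl(u_j\cdot\partial_yu_i-u_i\cdot\partial_yu_j\bigr)\,dx',
\]
and the density
\[
G_{ij}:=\begin{cases}\frac12|\nabla u_j|^2+u_j\cdot\nabla V(u_j)-V(u_j)&\text{in }B_i,\\ D(u_i,u_j)-V(u_j)&\text{in }\{y<0\}\setminus B_i,\end{cases}
\]
with $i$ and $j$ exchanged in $\{y>0\}$. In $\{y<0\}$ we have $|G_{ij}|\lesssim e^{-d_i-2d_j}$ by \eqref{e.D}, and $d_j\ge b$. So everywhere
\begin{equation}\label{e.Gbound}
|G_{ij}|\lesssim e^{-d_i-d_j-b}.
\end{equation}

\begin{lemma}\label{l.split}
For admissible $w$,
\[
E(S+w;\Omega)-\sum_iE(u_i;\R^n\setminus B_i)=\sum_{i<j}\Bigl(F_{ij}+\int_{\R^n}G_{ij}\Bigr)+T+\cJ(w),
\]
where $T$ is independent of $w$, vanishes if $N=2$, and is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\nu$ be the normal pointing into the particles. Integration by parts gives
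\begin{equation}\label{e.s1}
E(S+w;\Omega)=E(S;\Omega)+\int_{\partial\Omega}w\cdot\partial_\nu S+\cJ(w).
\end{equation}
Put $X_{ij}:=\nabla u_i\cdot\nabla u_j+V(u_i+u_j)-V(u_i)-V(u_j)$. We write $\equiv$ for equality up to terms that involve three distinct particles, and collect those terms in $T$. Then
\begin{align}
E(S;\Omega)&\equiv\sum_iE(u_i;\R^n\setminus B_i)-\sum_{i\ne j}E(u_j;B_i)+\sum_{i<j}\int_{\R^n\setminus(B_i\cup B_j)}X_{ij},\label{e.s2}\\
\int_{\partial\Omega}w\cdot\partial_\nu S&\equiv-\sum_{i\ne j}\int_{\partial B_i}u_j\cdot\partial_\nu(u_i+u_j).\label{e.s3}
\end{align}
In $\{y<0\}\setminus B_i$ we have $X_{ij}=\operatorname{div}(u_j\cdot\nabla u_i)+G_{ij}$, and symmetrically in $\{y>0\}\setminus B_j$. The divergence theorem produces $F_{ij}$ and the integrals $\int_{\partial B_i}u_j\cdot\partial_\nu u_i$, which cancel against \eqref{e.s3}. Finally, since $\Delta u_j=\nabla V(u_j)$ in $B_i$,
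\[
-\int_{\partial B_i}u_j\cdot\partial_\nu u_j-E(u_j;B_i)=\int_{B_i}G_{ij}.
\]
This proves the identity.

\emph{Step 2.} The terms in $T$ are $\int_{B_l}X_{ij}$ and $\int_{\partial B_l}u_i\cdot\partial_\nu u_j$ with $i,j,l$ distinct, and the integral over $\Omega$ of
\[
V(S)-\sum_iV(u_i)-\sum_{i<j}\bigl(V(u_i+u_j)-V(u_i)-V(u_j)\bigr).
\]
The last expression telescopes into third mixed differences of $V$, so it is $O(\sum_{i<j<l}|u_i||u_j||u_l|)$. Therefore $|T|\lesssim\sum_{i<j<l}\int_{\R^n}e^{-d_i-d_j-d_l}$.

Label each triple so that $b_{ij}$ is the smallest of its three half-gaps. Then $d_i+d_j+d_l$ is at least $3b_{ij}$, and at least $c_0R$ by \eqref{e.pack}. Hence
\[
e^{-d_i-d_j-d_l}\le e^{-9b_{ij}/4}e^{-c_0R/8}e^{-d_i/8}e^{-d_l/8}.
\]
Summing over $l$ with \eqref{e.pack} and integrating, we get $|T|\lesssim R^ne^{-c_0R/8}\sum_{i<j}e^{-9b_{ij}/4}$.
\end{proof}

\subsection{Two parallel plates}

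Let $g=(g_1,g_2)\in\cG^2$. Step 1 above applies equally on the real line, to the particles $(-\infty,0]$ and $[h,\infty)$ with the solutions $U(t;g_1)$ and $U(h-t;g_2)$. Any point $\tau\in(0,h)$ may serve as the midplane. We mark the resulting objects by a superscript: $S^0,f^0,G^0,\cJ^0$. The flux is $\omega(\tau,h-\tau;g)$, where
\[
\omega(s,t;g):=U'(s;g_1)\cdot U(t;g_2)+U(s;g_1)\cdot U'(t;g_2).
\]
We separate the leading terms by setting
\[
\tilde\omega:=\omega+2A(g_1)\cdot A(g_2)e^{-s-t},\qquad\tilde P:=P+2A(g_1)\cdot A(g_2)e^{-h}.
\]
By Lemma~\ref{l.profile}, $\tilde\omega$ and its derivatives are $O(e^{-s-t-\min(s,t)})$. The identity becomes
\begin{equation}\label{e.plate}
\tilde P(h;g)=\tilde\omega(\tau,h-\tau;g)+\int_\R G^0\,dt+\min\cJ^0 .
\end{equation}
An admissible function for $\cJ^0$ has the form
\begin{equation}\label{e.Y}
w(t)=-(1-s)U(h;g_2)-sU(h;g_1)+Y(s),\qquad s=t/h,\quad Y\in H^1_0(0,1).
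\end{equation}
Its \emph{excess} is $\cX(w):=\cJ^0(w)-\min\cJ^0$. This is also the amount by which $E(S^0+w;(0,h))$ exceeds its minimum.

\begin{lemma}\label{l.plate}
There is $h_0\ge1$ with the following properties. Call $h$ \emph{regular} if $h\le1/h_0$, if $h\ge h_0$, or if $V$ is convex.
\begin{enumerate}
\item[(a)] If $h\ge h_0$, then $\int_0^h[w]^2\lesssim\cX(w)+he^{-2h}$ for admissible $w$ with $|w|\le3M+2$.
\item[(b)] For regular $h$ the minimizer $Y(h,g)$ is unique and smooth in $(h,g)$. For $|\alpha|\le2$,
\[
\|\partial_{h,g}^\alpha Y\|_{H^1}\lesssim(1+h)^Ce^{-h},\qquad|\partial_g^\alpha\tilde P|\lesssim(1+h^{-1})e^{-3h/2}.
\]
\item[(c)] For $h\in I:=[1/(4h_0),4h_0]$, the minimizers are bounded in $H^1$. The function $\tilde P$ is bounded and Lipschitz in $g$, and $\cX$ is Lipschitz in $(Y,g)$ on bounded sets, uniformly in $h$. For each $g$ there is a choice of minimizers $h\mapsto Y^*(h)\in H_0^1(0,1)$ whose total variation on $I$ is at most $C$.
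\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: large $h$.} Apply Lemma~\ref{l.coercive}(b) on $(0,\ell)$ and $(h-\ell,h)$, and part (a) of that lemma in between. This gives
\begin{equation}\label{e.platecoer}
\int_0^h\tfrac12|w'|^2+D(S^0,w)\ge c\int_0^h[w]^2-C\bigl(|w(0)|^2+|w(h)|^2\bigr).
\end{equation}
Both $f^0$ and the boundary values are $O(e^{-h})$, so $\cJ^0(w)\ge\frac c2\int[w]^2-Che^{-2h}$. Taking $Y=0$ shows that $\min\cJ^0\lesssim he^{-2h}$. This proves (a), and shows that every minimizer satisfies $\|w\|_{H^1}^2\lesssim he^{-2h}$.

Applied to small multiples of a function in $H^1_0(0,h)$, \eqref{e.platecoer} shows that the second variation of $E$ at $S^0$ is coercive, uniformly in $h$. The same is then true at $S^0+w$ whenever $\|w\|_\infty$ is small. So $\cJ^0$ is strictly convex on a convex set that contains all minimizers. The minimizer is thus unique, and it is smooth in $(h,g)$ by the implicit function theorem. In the variable $s$ it solves
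\[
Y''=h^2\bigl(\nabla V(S^0+w)-\nabla V(S^0)+f^0\bigr).
\]
Differentiate this equation in $(h,g)$. The derivatives of $f^0$ and of the boundary values are $O(h^Ce^{-h})$. Those of $S^0$ are $O(h^C)$, and they always appear multiplied by $w$ or by a lower derivative of $w$. Coercivity now gives the bound on $\partial^\alpha Y$ by induction. It follows that $|\partial_g^\alpha\min\cJ^0|\lesssim h^Ce^{-2h}$. With $\tau=h/2$, the other two terms in \eqref{e.plate} and their $g$-derivatives are $O(e^{-3h/2})$.

\emph{Step 2: small $h$.} In the variable $s$, the function $v=S^0+w$ minimizes $\int_0^1\frac12|v'|^2+h^2V(v)$. For small $h$ this functional is strictly convex on $\{|v|\le M\}$, and the implicit function theorem applies up to $h=0$. So $v=(1-s)g_1+sg_2+h^2X$, with $X\in H_0^1$ smooth in $(h,g)$ up to $h=0$. Therefore $Y$ and $P-|g_1-g_2|^2/(2h)$ are smooth up to $h=0$.

\emph{Step 3: intermediate $h$.} If $V$ is convex, the second variation is coercive, and (b) follows by compactness. For general $V$, the bounds in (c) follow from $|v|\le M$, the equation $v''=\nabla V(v)$, and the fact that a minimum of uniformly Lipschitz functions is Lipschitz. The selection $Y^*$ is constructed in Appendix~\ref{a.select}.
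\end{proof}

\section{Two particles: the flux and the neck}\label{s.two}

In this section we fix a pair $(i,j)$ and write $g(0):=(g_i(p_{ij}),g_j(p_{ji}))$. The leading part of $P$ comes from the flux, which we can evaluate at all distances.

\begin{lemma}\label{l.flux}
Let $\tilde F_{ij}:=\int_{\{y=0\}}a_ia_j\,\tilde\omega(d_i,d_j;g_i\circ\pi_i,g_j\circ\pi_j)\,dx'$. Then
\[
F_{ij}=\Gamma\int_{\R^{n-1}}(P-\tilde P)\bigl(2b+\tfrac12|z|^2;g(0)\bigr)\,dz+\tilde F_{ij}+O(R^{-1}\Gamma e^{-2b}).
\]
\end{lemma}

\begin{proof}
Put $r:=R+b$ and $\psi(x'):=(d_i+d_j)(x',0)$. On the midplane $d_i,d_j\ge b$. So \eqref{e.symbol} gives $|\nabla^{l+1}\psi|\lesssim r^{-l}$, and we have $a_ia_j\lesssim a_i(0)a_j(0)$. The function $\psi$ is convex, with
\[
\psi(0)=2b,\qquad\nabla\psi(0)=0,\qquad\nabla^2\psi(0)=(I+b\kappa_i)^{-1}\kappa_i+\kappa_j(I+b\kappa_j)^{-1}.
\]
The last matrix is comparable to $r^{-1}I$, so $\psi-2b\ge c\min(|x'|^2/r,|x'|)$. Multiplying it by $I+b\kappa_i$ on the left and by $I+b\kappa_j$ on the right gives $\kappa_i+\kappa_j+2b\kappa_i\kappa_j$. Hence
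\begin{equation}\label{e.Gamma}
a_i(0)a_j(0)\det(\nabla^2\psi(0))^{-1/2}=\Gamma .
\end{equation}

On the midplane, $1-\partial_yd_i=\frac12|\nabla d_i-e_n|^2\lesssim|x'|^2/r^2$, and likewise $1+\partial_yd_j\lesssim|x'|^2/r^2$. By Proposition~\ref{p.single}, the integrand of $F_{ij}$ therefore equals
\[
a_ia_j\,\omega(d_i,d_j;g_i\circ\pi_i,g_j\circ\pi_j)+O\bigl(a_ia_je^{-\psi}(R^{-1}+|x'|^2r^{-2})\bigr).
\]
The error integrates to $O(R^{-1}\Gamma e^{-2b})$.

It remains to evaluate $\int\alpha e^{-\psi}dx'$, where $\alpha:=-2a_ia_jA(g_i\circ\pi_i)\cdot A(g_j\circ\pi_j)$. We have $|\nabla^l\alpha|\lesssim a_i(0)a_j(0)r^{-l}$. After the dilation $x'=r\xi$, this is a Laplace integral with large parameter $r$ and uniformly smooth phase and amplitude. It equals
\[
(2\pi)^{(n-1)/2}\det(\nabla^2\psi(0))^{-1/2}e^{-2b}\bigl(\alpha(0)+O(a_i(0)a_j(0)r^{-1})\bigr),
\]
and \eqref{e.Gamma} completes the proof.
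\end{proof}

If the pair is far, $\tilde F_{ij}$ and $\int G_{ij}$ are negligible by \eqref{e.negl} and \eqref{e.Gbound}. The same holds for $\Gamma\int\tilde P\,dz=O(\Gamma e^{-3b})$. Hence
\begin{equation}\label{e.far}
F_{ij}+\int G_{ij}=\Phi_{ij}+O(R^{-1}\Gamma e^{-2b})\qquad\text{for far pairs.}
\end{equation}

For the rest of the section the pair is close, so $\Gamma$ is comparable to $R^{(n-1)/2}$. On the vertical line through $x'$, where $|x'|<4\rho$, we use the coordinate $t:=y+b+\varphi_i(x')$. We compare this line with the plate problem whose parameters are
\[
h=h(x'):=2b+\varphi_i+\varphi_j,\qquad\tau:=b+\varphi_i,\qquad g(x')=(g_1(x'),g_2(x')),
\]
where $g_1(x')$ and $g_2(x')$ are the boundary values at $t=0$ and $t=h$. Note that
\[
2b+c|x'|^2/R\le h\lesssim H,\qquad|\nabla\varphi_i|+|\nabla\varphi_j|\lesssim\sqrt{h/R},\qquad|\nabla g(x')|\lesssim R^{-1}.
\]
In particular,
\begin{equation}\label{e.gauss}
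\int_{|x'|<4\rho}(1+h)^Ce^{-h-b}\,dx'\lesssim\Gamma e^{-2b},\qquad\int_{\rho\le|x'|<4\rho}(1+h)^Ce^{-2h}\,dx'\lesssim R^{-2}e^{-9b/4}.
\end{equation}

For $0\le t\le h+H$ we have $|\nabla d_i-e_n|\lesssim|x'|/R\lesssim\sqrt{h/R}$. So $\partial_td_i=1+O(h/R)$ and $d_i=t+O(th/R)$. Also $a_i=1+O(t/R)$ and $g_i\circ\pi_i=g_1(x')+O(t/R)$. Writing $\nabla'$ for the gradient in $x'$ at fixed $y$, we obtain from Proposition~\ref{p.single}
\begin{equation}\label{e.slice}
\begin{aligned}
|u_i-U(t;g_1(x'))|+|\partial_tu_i-U'(t;g_1(x'))|&\lesssim R^{-1}(1+h+t)^2e^{-t},\\
|\nabla'u_i|&\lesssim R^{-1/2}(1+h)^{1/2}e^{-t}.
\end{aligned}
\end{equation}
The same estimates hold for $u_j$, with $h-t$ in place of $t$. In the neck, the remaining $u_l$ and their gradients sum to $O(e^{-c_0R/2})$, which is less than $R^{-1}e^{-h}$.

\begin{lemma}\label{l.explicit}
For a close pair,
\[
\tilde F_{ij}+\int_{\R^n}G_{ij}=\int_{|x'|<\rho}\Bigl(\tilde\omega(\tau,h-\tau;g(x'))+\int_\R G^0dt\Bigr)dx'+O(R^{-1}\Gamma e^{-2b}).
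\]
\end{lemma}

\begin{proof}
By \eqref{e.outside}, \eqref{e.negl} and \eqref{e.Gbound}, we may restrict the integrals on the left to $|x'|<\rho$ and $-H<t<h+H$. Fix such an $x'$. Since $\min(\tau,h-\tau)\ge b$, the bounds on $\tilde\omega$ show that the integrand of $\tilde F_{ij}$ differs from $\tilde\omega(\tau,h-\tau;g(x'))$ by $O(R^{-1}(1+h)^2e^{-h-b})$. By \eqref{e.D} and \eqref{e.slice},
\[
|G_{ij}-G^0|\lesssim\begin{cases}R^{-1}(1+h)^2e^{-t-2(h-t)},&0<t<\tau,\\R^{-1}(1+h+|t|)^2e^{-2(h-t)},&-H<t<0,\end{cases}
\]
and symmetrically for $t>\tau$. The tails of $G^0$ contribute $O(e^{-2h-2H})$. So the error on each line is $O(R^{-1}(1+h)^3e^{-h-b})$, and we conclude by \eqref{e.gauss}.
\end{proof}

Next we compare the corrector problems. Let
\[
\cJ_{x'}(w):=\int_0^h\tfrac12|\partial_tw|^2+D(S,w)+f\cdot w\,dt .
\]
Let $L$ be the affine function of $t$ that agrees with $S-S^0$ at $t=0$ and $t=h$. A function $w$ on the slice has the correct boundary values exactly when $w+L$ is admissible for $\cJ^0$.

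\begin{lemma}\label{l.compare}
If $w$ is bounded and has the correct boundary values, then
\begin{equation}\label{e.compare}
|\cJ_{x'}(w)-\cJ^0(w+L)|\lesssim R^{-1}(1+h)^C\Bigl(e^{-2h}+\int_0^h|w+L|^2dt\Bigr).
\end{equation}
If $|w|\le3M+1$, then $\cJ_{x'}(w)\ge\min\cJ^0-CR^{-1}(1+h)^Ce^{-2h}$.
\end{lemma}

\begin{proof}
Let $\eta:=R^{-1}(1+h)^2$. By \eqref{e.slice},
\[
|S-S^0|+|\partial_t(S-S^0)|\lesssim\eta,\qquad|f-f^0|\lesssim\eta e^{-h},\qquad|f^0|\lesssim e^{-h}.
\]
At $t=0$ the function $u_i$ equals $U(0;g_1(x'))$ exactly, and similarly for $u_j$ at $t=h$. So $|L|\lesssim\eta e^{-h}$. Also $|L'|\lesssim\eta e^{-h}$: for $h\ge1$ this follows from the bound on $L$, and for $h\le1$ from the bound on $\partial_t(S-S^0)$.

The gradient terms in the two functionals differ by
\[
L'\cdot(w(h)-w(0))+\tfrac h2|L'|^2=O(\eta e^{-2h}).
\]
By \eqref{e.D}, the other integrands differ by $O(\eta(|w+L|^2+e^{-2h}))$. This proves \eqref{e.compare}.

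For $h\le h_0$, the last claim follows because $w$ is bounded. For $h\ge h_0$, Lemma~\ref{l.plate}(a) bounds the right side of \eqref{e.compare} by $\frac12\cX(w+L)+CR^{-1}(1+h)^Ce^{-2h}$, since $h\lesssim H$.
\end{proof}

Finally we freeze the geometry and the data at the center of the neck. We set $b_0:=2h_0$.

\begin{lemma}\label{l.freeze}
For a close pair,
\[
\int_{|x'|<\rho}\tilde P(h(x');g(x'))\,dx'=\Gamma\int_{\R^{n-1}}\tilde P\bigl(2b+\tfrac12|z|^2;g(0)\bigr)dz+O(\theta\,\Gamma e^{-2b}).
\]
If the boundary data are constant, $\theta$ may be replaced by $R^{-1}$.
\end{lemma}

\begin{proof}
Apply the Morse lemma to $\xi\mapsto R^{-1}(\varphi_i+\varphi_j)(R\xi)$. It gives a uniformly smooth local diffeomorphism $\Psi$ with $\Psi(0)=0$ such that, in the variables $x'=R\Psi(\zeta)$ and $\zeta=z/\sqrt R$,
\[
h=2b+\tfrac12|z|^2,\qquad dx'=\det(\kappa_i+\kappa_j)^{-1/2}\,\gamma(\zeta)\,dz,\qquad\gamma(0)=1 .
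\]
The domain of integration contains a ball $|z|<c\log R$. Outside this ball, both integrals are negligible by Lemma~\ref{l.plate}(b).

Inside it, expand $\zeta\mapsto\gamma(\zeta)\tilde P(h;g(R\Psi(\zeta)))$ at $\zeta=0$ with $h$ held fixed. For regular $h$, the linear term is odd in $z$ and integrates to zero. Since $|\zeta|^2\le2h/R$, the remainder is $O(R^{-1}(1+h)e^{-3h/2})$. Irregular values of $h$ occur only when $\theta=\e$. There the Lipschitz bound of Lemma~\ref{l.plate}(c) gives an error $O(|\zeta|)=O(\e)$. For constant data only $\gamma$ needs expanding, and the first argument works for all $h$.

Lastly, $\det(\kappa_i+\kappa_j)^{-1/2}=\Gamma(1+O(b/R))$ and $b|\tilde P|\lesssim(1+h)e^{-3h/2}$. So replacing this factor by $\Gamma$ costs $O(R^{-1}\Gamma e^{-2b})$.
\end{proof}

\section{Interaction energies of multiple particles}\label{s.many}

It remains to show that $\min\cJ$ is well approximated by
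\[
\mathcal M:=\sum_{\text{close pairs}}\int_{|x'|<\rho}\min\cJ^0\,dx'.
\]
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. On $\overline\Omega$, let $\chi_{ij}:=\chi(|x'|/\rho)$ in $\cN_{ij}$ and $\chi_{ij}:=0$ elsewhere, and let $\chi_0:=1-\sum\chi_{ij}$. These functions have gradients $O(1/\rho)$, and $\chi_0$ is supported in $\Omega_0$.

By \eqref{e.pack} and the Cauchy--Schwarz inequality,
\[
\Theta^2\lesssim\sum_{i<j}e^{-\frac32(d_i+d_j)}\le\sum_{i<j}e^{-d_i-d_j-b_{ij}}.
\]
Hence, by \eqref{e.outside} and \eqref{e.negl},
\begin{equation}\label{e.Theta}
\int_{\Omega_0}\Theta^2+\int_{\partial\Omega\cap\Omega_0}\Theta^2\quad\text{is negligible.}
\end{equation}

\begin{lemma}\label{l.lower}
$\min\cJ\ge\mathcal M-CR^{-1}\sum_{\rm close}\Gamma_{ij}e^{-2b_{ij}}$, up to a negligible term.
\end{lemma}

\begin{proof}
Let $w$ be a minimizer, so that $|w|\le3M+1$. Denote the integrand of $\cJ(w)$ by $\mathbf j$.

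\emph{Step 1: the inner necks.} We discard $\frac12|\nabla'w|^2$ and apply Lemma~\ref{l.compare} on each slice. By \eqref{e.gauss}, the inner necks contribute at least $\mathcal M-CR^{-1}\sum_{\rm close}\Gamma_{ij}e^{-2b_{ij}}$.

\emph{Step 2: the outer necks.} Let $\mathcal A$ be the union of the sets $\cN_{ij}\cap\{|x'|\ge\rho\}$. On a slice of $\mathcal A$ we have $h\ge cH$, and \eqref{e.platecoer} holds with $S$ in place of $S^0$, by the same proof. Thus
\[
\int_0^h\mathbf j\,dt\ge c\int_0^h[w]^2dt-Che^{-2h},
\]
where $[w]^2$ includes the horizontal derivatives. The cutoffs are constant on slices. So by \eqref{e.gauss}, up to a negligible term,
\[
\int_{\mathcal A}(1-\chi_0)\,\mathbf j\ge c\int_{\mathcal A}(1-\chi_0)[w]^2.
\]

\emph{Step 3: the remaining region.} Consider a normal segment of length $\ell$ that starts at a point $p\in\partial B_i$ and meets $\Omega_0$. By \eqref{e.outside}, $d_j\ge c_1H-2\ell$ on it for all $j\ne i$. So it lies in $\overline\Omega$ and meets no such segment from another particle. On it $|S-U(t;g_i(p))|\le\delta$ and $|J_i-1|\le\delta$, so Lemma~\ref{l.coercive}(b) applies, with $|w(p)|\lesssim\Theta(p)$. At a point of $\Omega_0$ that lies on no such segment, all $d_i$ exceed $\ell$. There $|S|\le\delta$, and Lemma~\ref{l.coercive}(a) applies.

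On each segment, $\chi_0$ differs from $\chi_0(p)$ by $O(1/\rho)$, and the segments on which it is not constant lie in $\mathcal A$. Using $|f|\lesssim\Theta$ and Young's inequality, we obtain
\[
\int_\Omega\chi_0\,\mathbf j\ge c\int_\Omega\chi_0[w]^2-\frac C\rho\int_{\mathcal A}[w]^2-C\int_{\Omega_0}\Theta^2-C\int_{\partial\Omega\cap\Omega_0}\Theta^2 .
\]
The positive terms from Steps 2 and 3 add up to at least $c\int_{\mathcal A}[w]^2$, which absorbs the term with $C/\rho$. We conclude by \eqref{e.Theta}.
\end{proof}

\begin{lemma}\label{l.upper}
$\min\cJ\le\mathcal M+C\sum_{\rm close}\theta_{ij}\Gamma_{ij}e^{-2b_{ij}}$, up to a negligible term.
\end{lemma}

\begin{proof}
\emph{Step 1: the competitor.} In each neck we will choose a Lipschitz map $x'\mapsto Z(x')\in H^1_0(0,1)$. It will satisfy $\|Z\|_{H^1}\lesssim(1+h)^Ce^{-h}$, and it will equal $Y(h(x'),g(x'))$ for $|x'|\ge\rho$. Let $\beta_0(x')$ and $\beta_1(x')$ be the prescribed values of $w$ at $t=0$ and $t=h$. Define
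\[
w_{ij}:=(1-s)\beta_0+s\beta_1+Z(x')(s),\qquad s=t/h .
\]
Then $w_{ij}+L$ is the function \eqref{e.Y} with $Y=Z(x')$. Next let
\[
w_0:=-\sum_i(1-d_i)_+\sum_{j\ne i}u_j.
\]
It satisfies $[w_0]\lesssim\Theta$ and, by \eqref{e.outside}, has the correct boundary values on $\partial\Omega\cap\Omega_0$. So $w:=\chi_0w_0+\sum\chi_{ij}w_{ij}$ is admissible.

By \eqref{e.slice}, $|\beta_0|+|\beta_1|\lesssim e^{-h}$ and $|\nabla\beta_0|+|\nabla\beta_1|\lesssim R^{-1/2}(1+h)^{1/2}e^{-h}$. Moreover $|\nabla's|^2\lesssim1/(Rh)$. Hence, however small $h$ is,
\begin{equation}\label{e.tang}
\int_0^h|\nabla'w_{ij}|^2dt\lesssim R^{-1}(1+h)^Ce^{-2h}+h\|\nabla Z\|_{H^1}^2 .
\end{equation}
On any region where $Z=Y(h(x'),g(x'))$ with $h$ regular, Lemma~\ref{l.plate}(b) gives
\begin{equation}\label{e.reg}
\cX(w_{ij}+L)=0,\qquad h\|\nabla Z\|^2_{H^1}\lesssim R^{-1}(1+h)^Ce^{-2h}.
\end{equation}
The integrand of $\cJ(w)$ is $O([w]^2+\Theta^2)$. So the contribution of $\Omega_0$ is negligible, by \eqref{e.Theta}, \eqref{e.tang}, \eqref{e.reg} and \eqref{e.gauss}. In the inner necks we use \eqref{e.compare} and \eqref{e.tang}. The lemma thus reduces to choosing $Z$ so that
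\begin{equation}\label{e.goal}
\int_{|x'|<\rho}\Bigl(\cX(w_{ij}+L)+h\|\nabla Z\|_{H^1}^2\Bigr)dx'\lesssim\theta\,\Gamma e^{-2b}.
\end{equation}
If $V$ is convex or $b\ge b_0$, every $h$ in the neck is regular. We then take $Z=Y(h(x'),g(x'))$, and \eqref{e.goal} follows from \eqref{e.reg} and \eqref{e.gauss}.

\emph{Step 2: smoothing the jumps.} Now suppose that $b<b_0$ and $V$ is not convex. The right side of \eqref{e.goal} is then comparable to $R^{(n-2)/2}$. Let $Y^*$ be the selection of Lemma~\ref{l.plate}(c) for the frozen data $g(0)$. Its variation defines a measure $\mu$ on $I$, of mass at most $C$, such that
\[
\|Y^*(h_1)-Y^*(h_2)\|_{H^1}\le\mu([h_1,h_2])\qquad(h_1\le h_2).
\]
Let $\bar Y$ be the convolution of $x'\mapsto Y^*(h(x'))$ with a mollifier supported in the unit ball. Fix a smooth cutoff $\psi$ that equals $1$ on $[1/(2h_0),2h_0]$ and is supported in $[1/(3h_0),3h_0]$. Set
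\[
Z:=\psi(h)\,\bar Y+(1-\psi(h))\,Y(h,g(x')).
\]
Outside the set $\mathcal S:=\{x':h(x')\in\operatorname{supp}\psi\}$, \eqref{e.reg} applies. On $\mathcal S$ we have $|x'|\lesssim\sqrt R$, so that $|g(x')-g(0)|+|\nabla h|\lesssim R^{-1/2}$. Where $\psi(h)<1$, uniqueness gives $Y^*(h)=Y(h,g(0))$. Let $I(x')$ be the range of $h$ on the closed unit ball centered at $x'$. Then, on $\mathcal S$,
\[
\|Z-Y^*(h)\|_{H^1}+\|\nabla Z\|_{H^1}\lesssim R^{-1/2}+\mu(I(x')).
\]
The right side is bounded. By Lemma~\ref{l.plate}(c), it therefore also bounds the integrand of \eqref{e.goal}, up to a constant.

The set $\mathcal S$ has measure $O(R^{(n-1)/2})$. By Fubini's theorem,
\[
\int_{\mathcal S}\mu(I(x'))\,dx'\le\int_I\bigl|\{x':\dist(x',\{h=\lambda\})\le1\}\bigr|\,d\mu(\lambda)\lesssim R^{(n-2)/2},
\]
because each nonempty level set of $h$ bounds a convex set of diameter $O(\sqrt R)$ in $\R^{n-1}$. This proves \eqref{e.goal}.
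\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Lemma~\ref{l.split} gives $\Eint=\sum_{i<j}(F_{ij}+\int G_{ij})+T+\min\cJ$, with $T$ negligible. By Lemmas~\ref{l.lower} and~\ref{l.upper} we may replace $\min\cJ$ by $\mathcal M$. Far pairs are covered by \eqref{e.far}. For a close pair, Lemmas~\ref{l.flux} and~\ref{l.explicit} and the identity \eqref{e.plate} give
\begin{multline*}
F_{ij}+\int G_{ij}+\int_{|x'|<\rho}\min\cJ^0dx'\\
=\Gamma\int(P-\tilde P)\bigl(2b+\tfrac12|z|^2;g(0)\bigr)dz+\int_{|x'|<\rho}\tilde P(h(x');g(x'))\,dx'+O(R^{-1}\Gamma e^{-2b}).
\end{multline*}
By Lemma~\ref{l.freeze}, this equals $\Phi_{ij}+O(\theta\,\Gamma e^{-2b})$.
\end{proof}

\section{Comparison of the linear and nonlinear models}\label{s.models}

\subsection{Far-field amplitudes}

\begin{lemma}\label{l.nondeg}
If $V$ is convex, every value is nondegenerate. If $e$ is a unit vector and $V(\xi)\ge v(|\xi|):=V(|\xi|e)$ for all $\xi$, then $r_0e$ is nondegenerate for every $r_0\ge0$. Its profile is $U=r(t)e$, where $r'=-\sqrt{2v(r)}$ and $r(0)=r_0$.
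\end{lemma}

\begin{proof}
Since $\nabla^2V(U)\to I$ as $t\to\infty$, the second variation is a compact perturbation of the squared $H^1$ norm. It is therefore coercive as soon as it is positive. This settles the convex case. The case $r_0=0$ is trivial.

Let $r_0>0$. Any competitor $u$ satisfies
\[
E(u;(0,\infty))\ge\int_0^\infty\tfrac12\bigl||u|'\bigr|^2+v(|u|)\ge\int_0^{r_0}\sqrt{2v}.
\]
Equality forces $|u|=r$ and a constant direction, so $u=re$. The function $V-v(|\cdot|)$ is nonnegative and vanishes along the ray, and hence
\[
\nabla^2V(re)\ge v''(r)\,e\otimes e+\frac{v'(r)}r(I-e\otimes e).
\]
The two coefficients equal $\eta''/\eta$ for the positive functions $\eta=-r'$ and $\eta=r$, respectively. For scalar $\psi\in H_0^1(0,\infty)$ we have
\[
\int\psi'^2+\frac{\eta''}\eta\psi^2\ge\int\eta^2\bigl((\psi/\eta)'\bigr)^2,
\]
since equality holds for compactly supported $\psi$. The right side is positive unless $\psi=0$.
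\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.disks}]
By Lemma~\ref{l.nondeg}, all values are nondegenerate. For two disks, $\sqrt2\,\Gamma=\e^{-1}(1+b\e^2)^{-1/2}$, and we substitute $z=\sqrt2s$ in $\Phi_{12}$. In the linear case
\[
P=\tfrac12(\coth h-1)(|g_1|^2+|g_2|^2)-\frac{g_1\cdot g_2}{\sinh h}.
\]
Expanding in powers of $e^{-h}$ and integrating gives (i).

The expansions in (ii) follow from Theorem~\ref{t.main} and Lemma~\ref{l.plate}(b). To find $A$, note that $Q=r^{-2}$ solves $Q'=2\sqrt{Q^2-2Q/k+1/k}$. Hence $Q-1/k+\sqrt{Q^2-2Q/k+1/k}$ is a constant multiple of $e^{2t}$. Comparing $t=0$ with $t\to\infty$ gives \eqref{e.A}.
\end{proof}

\begin{remark}
On symmetric traceless $3\times3$ matrices, consider the Landau--de Gennes potential
\[
V(Q)=\tfrac12|Q|^2-\tfrac\beta3\tr Q^3+\tfrac\gamma4|Q|^4,\qquad\beta\ge0 .
\]
It satisfies \eqref{e.V} when $\beta^2<27\gamma$, that is, at every temperature above the transition. We have $\tr Q^3\le|Q|^3/\sqrt6$, with equality for $Q=s(\nu\otimes\nu-I/3)$, $s\ge0$, $|\nu|=1$. By Lemma~\ref{l.nondeg} these values are nondegenerate. Integrating the equation for $1/r$ as above gives
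\[
A(Q)=\frac{2Q}{1-\alpha|Q|+\sqrt{1-2\alpha|Q|+\frac\gamma2|Q|^2}},\qquad\alpha=\frac{\beta}{3\sqrt6}.
\]
For two spheres of radius $R$ in $\R^3$ with the same homeotropic anchoring, and $b\ge b_0$, Theorem~\ref{t.main} yields
\[
\Eint=-\frac{2\pi R^2}{R+b}\,e^{-2b}\bigl(|A(Q)|^2+O(\e^2+e^{-b})\bigr).
\]
This is the Yukawa law that \cite{GFS} derived for the quadratic energy, with $Q$ replaced by $A(Q)$.
\end{remark}

\subsection{Optimality of the error}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
(i) The pair is far. So $\int G_{12}$, $\min\cJ$ and $\Gamma\int\tilde P$ are all $O(R^{-2}\Gamma e^{-2b})$. The single-particle solutions are $u_i=g_iK_0(R+d_i)/K_0(R)$, where $K_0$ is the modified Bessel function. Since $K_0(|x|)/(2\pi)$ is the fundamental solution of $1-\Delta$, Green's formula in a half-plane gives
\[
F_{12}=-2\pi\frac{K_0(2R+2b)}{K_0(R)^2}=-2\sqrt{2\pi}\,\Gamma e^{-2b}\Bigl(1+\frac1{4R}-\frac1{16(R+b)}+O(R^{-2})\Bigr).
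\]
Here we used $K_0(x)=\sqrt{\pi/(2x)}\,e^{-x}(1-\frac1{8x}+O(x^{-2}))$, see \cite[9.7.2]{AS}. Since $\Phi_{12}=-2\sqrt{2\pi}\,\Gamma e^{-2b}(1+O(R^{-2}))$, the claim follows.

(ii) \emph{Step 1: an energy barrier between plates.} Write $k=1+\sigma$. Then $2kV_k=W_1+\sigma|\xi|^2$, where $W_1=|\xi|^2(1-|\xi|^2)^2$. Let $E_h$ be the minimal energy on $(0,h)$ with our data. The constant competitor gives $E_h\le\sigma h/(2k)$. For $h\ge2$, a competitor that vanishes on $[1,h-1]$ gives $E_h\le C_0$, with $C_0$ absolute.

We claim that there is an absolute constant $c_*>0$ such that, for small $\sigma$, a competitor $v$ satisfies $E(v;(0,h))\ge E_h+c_*$ in each of the following cases:
\begin{enumerate}
\item[(a)] $h\le2$ and $\min|v|\le\frac34$;
\item[(b)] $h\ge\sigma^{-3/2}$ and $\min|v|\ge\frac14$;
\item[(c)] $\frac14\le\min|v|\le\frac34$.
\end{enumerate}
If $\min|v|\le\frac34$, then $|v|$ crosses $[\frac34,1]$. By the inequality of arithmetic and geometric means, this gives
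\[
\int_0^h\frac12|v'|^2+\frac1{4k}W_1(v)\ge2c_*.
\]
Case (a) follows, since there $E_h\le\sigma$. In case (b), $E(v)\ge\sigma^{-1/2}/64\ge C_0+c_*$. In case (c) we may now assume $h\le\sigma^{-3/2}$. For $|v|\ge\frac14$ we have $\sigma(1-|v|^2)\le\frac12W_1(v)+8\sigma^2$. Hence
\[
E(v)\ge2c_*+\frac{\sigma h}{2k}-4\sigma^2h\ge E_h+2c_*-4\sqrt\sigma .
\]
This proves the claim. We fix such a $\sigma$ and put $h_1:=2\sigma^{-3/2}$.

\emph{Step 2: the barrier must be crossed.} Let $u=S+w$ be a minimizer. In Step 1 of the proof of Lemma~\ref{l.lower}, use \eqref{e.compare} directly on the slices with $h\le h_1$, and keep the excess. The data are constant, so Lemma~\ref{l.freeze} holds with $R^{-1}$ in place of $\theta$. The proof of Theorem~\ref{t.main} then gives
\[
\Eint-\Phi_{12}\ge\int_{\{h\le h_1\}}\cX(w+L)\,dx'-CR^{-1/2}.
\]
On these slices, the plate competitor $S^0+w+L$ equals $u+O(R^{-1})$. The gap is at least $1$, so elliptic estimates give $|\nabla u|\le C$. Hence $m(x'):=\min_t|u|$ is Lipschitz on $\{h\le h_1\}$, uniformly in $R$.

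Suppose that $m\le\frac23$ on all of $\{h\le2\}$, or that $m\ge\frac13$ on all of $\{h_1/2\le h\le h_1\}$. Then by (a) or (b), $\cX\ge c_*$ on a set of length $c\sqrt R$. Otherwise $m$ takes values above $\frac23$ and below $\frac13$, so it lies in $[\frac13,\frac23]$ on an interval of length $c$. There $\cX\ge c_*$ by (c). In all cases $\Eint-\Phi_{12}\ge c$ for large $R$. Since $\e\Gamma e^{-2b}$ is comparable to $1$, the proof is complete.
\end{proof}

\appendix

\section{The half-line problem}\label{a.half}

We first prove a compactness property. Let $g$ be nondegenerate. Let $v_l$ be uniformly bounded functions with $v_l(0)\to g$ and $\limsup E(v_l;(0,\infty))\le\phi(g)$. Then
\begin{equation}\label{e.compact}
v_l\to U(\cdot\,;g)\quad\text{in }H^1(0,\infty).
\end{equation}
Indeed, $v_l$ is bounded in $H^1$, and every weak limit is a minimizer, hence equals $U$. By lower semicontinuity, the energies on $(0,T)$ and on $(T,\infty)$ converge separately. The first gives strong convergence on $(0,T)$. The second controls the $H^1$ norm on $(T,\infty)$, and is small for large $T$.

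\begin{proof}[Proof of Lemma~\ref{l.profile}]
Let $g$ be nondegenerate. For $g'$ near $g$, the implicit function theorem in $H^1$ gives a smooth, locally unique branch of critical points with coercive second variation. The competitor $U+(g'-g)e^{-t}$ shows that $\limsup_{g'\to g}\phi(g')\le\phi(g)$. So by \eqref{e.compact}, every minimizer for $g'$ close to $g$ lies on this branch. This proves openness and the smoothness of $U$.

For large $t$, locally uniformly in $g$, the profile $U$ is small. There $|U|''\ge\frac9{16}|U|$, and so $|U|\lesssim e^{-3t/4}$. By variation of constants, a bounded solution of $X''-X=O(e^{-\lambda t})$ with $\lambda>1$ equals a multiple of $e^{-t}$ up to $O(e^{-\lambda t})$, and likewise for its derivative. We apply this to $U$, first with $\lambda=\frac32$ and then with $\lambda=2$.

A derivative $X=\partial_g^\alpha U\in H^1$ solves $X''=\nabla^2V(U)X$ plus terms that are at least quadratic in lower derivatives. By induction these terms are $O(e^{-2t})$, so the same argument applies to $X$. Thus $e^tU$ converges together with all its $g$-derivatives, at the stated rate. Higher $t$-derivatives are controlled through the equation.
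\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.coercive}]
By \eqref{e.D}, $D(\xi,w)\ge V(w)-C|\xi||w|^2$, which gives (a). For (b), write $q(w):=\frac12|w'|^2+D(U,w)$. In Steps 1 and 2 we allow $|w|\le2(3M+2)$.

\emph{Step 1.} For $w\in H_0^1(0,\infty)$ we claim that
\[
\int_0^\infty q(w)=E(U+w;(0,\infty))-\phi(g)\ge c\|w\|_{H^1}^2,
\]
uniformly for $g\in\cG$. If not, there are $g_l\to g$ and $w_l\ne0$ for which the left side is at most $l^{-1}\|w_l\|_{H^1}^2$. The energy controls the $H^1$ norm, so $w_l$ is bounded in $H^1$. Then $w_l\to0$ in $H^1$, by \eqref{e.compact}. Taylor expansion now contradicts the coercivity of the second variation at $U(\cdot\,;g)$.

\emph{Step 2.} Let $w(0)=0$, and let $\ell$ be so large that (a) applies to $U$ on $(\ell/2,\infty)$. Choose a unit interval $I'\subset(\ell/2,\ell)$ with $\int_{I'}[w]^2\le C\ell^{-1}\int_0^\ell[w]^2$. Cut $w$ off across $I'$ and apply Step 1 to the result. To the right of $I'$, apply (a). This gives
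\[
\int_0^\ell q(w)\ge c\int_0^\ell[w]^2-C\int_{I'}[w]^2\ge\frac c2\int_0^\ell[w]^2\qquad(\ell\ge\ell_0).
\]

\emph{Step 3.} For general $w$, apply Step 2 to $w-w(0)(1-t)_+$, and use \eqref{e.D} and Young's inequality. Finally, replacing $U$ by $S$ and inserting the weight $J$ changes the integral by at most $C\delta\int[w]^2$. This is absorbed if $\delta$ is small.
\end{proof}

\section{The case of a single particle}\label{a.single}

\begin{proof}[Proof of Proposition~\ref{p.single}]
We drop the index $i$. The function $\bar u$ combines the boundary layer with the ray approximation used formally in \cite{Sch,SM}. Put $\lambda:=ae^{-d}$ and $w:=u-\bar u$, so that $w=0$ on $\partial B$ and $|w|\le2M$.

\emph{Step 1: the residual.} Since $g\circ\pi$ is constant along normals, \eqref{e.symbol} and Lemma~\ref{l.profile} give
\[
\Delta\bar u=a\nabla V(U)+O(\lambda(R+d)^{-2}).
\]
Moreover $|a\nabla V(U)-\nabla V(aU)|\lesssim a(1-a)|U|^2$. So the residual $\mathbf r:=\Delta\bar u-\nabla V(\bar u)$ satisfies
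\begin{equation}\label{e.res}
|\mathbf r|\lesssim\lambda\bigl((R+d)^{-2}+R^{-1}e^{-d/2}\bigr)\lesssim R^{-1}.
\end{equation}

\emph{Step 2: a uniform bound.} We use Widman's hole-filling argument \cite{Widman}. Let $q(w):=\frac12|\nabla w|^2+D(\bar u,w)$, so that $E(\bar u+w)-E(\bar u)=\int q(w)-\mathbf r\cdot w$. Fix a point $x_0\notin B$. Let $O_s$ be the part of the ball of center $x_0$ and radius $s$ that lies outside $B$, and let $\mathcal I(s):=\int_{O_s}[w]^2$. Put $s':=s+\ell+1$.

Take a cutoff $\eta$ that equals $1$ on $O_{s+\ell}$ and vanishes outside $O_{s'}$. Comparing $u$ with $\bar u+(1-\eta)w$ gives
\[
\int_{O_{s+\ell}}q(w)\le C\bigl(\mathcal I(s')-\mathcal I(s+\ell)\bigr)+CR^{-1}(s')^{n/2}\mathcal I(s')^{1/2}.
\]
The normal segments of length $\ell$ that meet $O_s$ lie in $O_{s+\ell}$. Apply Lemma~\ref{l.coercive}(b) on these segments, and Lemma~\ref{l.coercive}(a) on $O_s\cap\{d>\ell\}$. Elsewhere use $|q(w)|\lesssim[w]^2$. This gives
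\[
\int_{O_{s+\ell}}q(w)\ge c\,\mathcal I(s)-C\bigl(\mathcal I(s+\ell)-\mathcal I(s)\bigr).
\]
Combining the two inequalities and using Young's inequality, we find a fixed $\vartheta<1$ such that
\[
\mathcal I(s)\le\vartheta\,\mathcal I(s')+CR^{-2}(s')^n .
\]
As $\mathcal I$ is bounded, iteration gives $\mathcal I(1)\lesssim R^{-2}$. Since $|\Delta w|\lesssim|w|+R^{-1}$ and $w=0$ on $\partial B$, local elliptic estimates yield $|w|\lesssim R^{-1}$ everywhere.

\emph{Step 3: decay.} By Step 2, $u$ is small at a fixed distance from $B$ and beyond, so there $\Delta|u|\ge\frac12|u|$. Convexity of $B$ gives $\Delta d\ge0$, and so $\Delta e^{-d/2}\le\frac14e^{-d/2}$. The maximum principle yields $|u|\lesssim e^{-d/2}$. By Kato's inequality,
\[
(\Delta-1+C_1e^{-d/2})|w|\ge-|\mathbf r|.
\]
Let $\beta(d):=3-e^{-d/4}-R/(R+d)$, which takes values in $[1,3]$. By \eqref{e.symbol}, for large $R$,
\[
(\Delta-1)(\lambda\beta)=\lambda(\beta''-2\beta')+\beta e^{-d}\Delta a\le-\lambda\bigl(\tfrac12e^{-d/4}+R(R+d)^{-2}\bigr).
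\]
Together with \eqref{e.res}, this shows that for a fixed large $\ell_1$,
\[
(\Delta-1+C_1e^{-d/2})(\lambda\beta)\le-cR|\mathbf r|\qquad\text{in }\{d\ge\ell_1\}.
\]
We may assume that $C_1e^{-\ell_1/2}\le\frac12$. Since $w\to0$ at infinity, the maximum principle and Step 2 give $|w|\lesssim R^{-1}\lambda$ everywhere. Then $|\Delta w|\lesssim R^{-1}\lambda$, and the gradient bound follows from local elliptic estimates up to the boundary.
\end{proof}

\section{Selection of minimizers between plates}\label{a.select}

We construct the selection in Lemma~\ref{l.plate}(c). This is the only place where we need $V$ to be analytic rather than smooth. We use the following facts about the o-minimal structure $\R_{\rm an}$; see \cite{vdDM} and \cite[Chapters 3 and 6]{vdD}.
\begin{itemize}
\item The restriction to a compact box of a function that is analytic near the box is definable.
\item A set described from definable sets by a first-order formula is definable.
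\item A definable family of nonempty sets has a definable selection.
\item For a definable family of real functions on an interval, there is a number $N_0$ such that each function is continuous and monotone on every component of the complement of at most $N_0$ points.
\end{itemize}

Let $h\in I$ and $|g_1|,|g_2|\le M$. A minimizer $v$ of the plate problem solves $v''=\nabla V(v)$ and satisfies $|v|\le M$. Hence $|v'(0)|\le C$. Consider the triples $(h,g_1,\xi)$ with $h\in I$ and $|\xi|\le C$ for which the solution with initial data $(g_1,\xi)$ exists on $[0,h]$ and satisfies $|v|\le M$ there. They form a compact set. Cover it by a finite union $\mathcal K$ of compact boxes, near which the solution still exists on $[0,h]$.

On $\mathcal K$, the end point $v(h)$ and the energy $E(v;(0,h))$ are analytic functions of $(h,g_1,\xi)$, hence definable. Given $(h,g_1,g_2)$, the initial slopes of minimizers are exactly those $\xi$ that have the least energy subject to $(h,g_1,\xi)\in\mathcal K$ and $v(h)=g_2$. They therefore form a definable family of nonempty sets. Let $\xi(h,g_1,g_2)$ be a definable selection.

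Each component of $\xi$ is bounded and, as a function of $h$, piecewise monotone with a uniformly bounded number of pieces. So its variation on $I$ is at most $C$. The map $(h,g_1,\xi)\mapsto v(h\,\cdot)\in H^1(0,1)$ is Lipschitz on $\mathcal K$. By \eqref{e.Y}, $Y$ differs from $v(h\,\cdot)$ by a smooth function of $(h,g)$. Hence the corresponding $Y^*$ has variation at most $C$. \qed

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{ABLV} S.~Alama, L.~Bronsard, X.~Lamy and R.~Venkatraman, Far-field expansions for harmonic maps and the electrostatics analogy in nematic suspensions, arXiv:2202.12794.

\bibitem{BLM} G.~M.~Bell, S.~Levine and L.~N.~McCartney, Approximate methods of determining the double-layer free energy of interaction between two charged colloidal spheres, \emph{J. Colloid Interface Sci.} 33 (1970), 335--359.

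\bibitem{BSZ} A.~Bor\v{s}tnik, H.~Stark and S.~\v{Z}umer, Interaction of spherical particles dispersed in a liquid crystal above the nematic-isotropic phase transition, \emph{Phys. Rev. E} 60 (1999), 4210.

\bibitem{Derj} B.~Derjaguin, Untersuchungen \"uber die Reibung und Adh\"asion, IV, \emph{Kolloid-Z.} 69 (1934), 155--164.

\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{vdDM} L.~van den Dries and C.~Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{GFS} P.~Galatola, J.-B.~Fournier and H.~Stark, Interaction and flocculation of spherical colloids wetted by a surface-induced corona of paranematic order, \emph{Phys. Rev. E} 67 (2003), 031404.

\bibitem{GTVZ} D.~Golovaty, J.~Taylor, R.~Venkatraman and A.~Zarnescu, Interaction energies in paranematic colloids, arXiv:2308.06331.

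\bibitem{LL} J.-H.~Lyu and T.-C.~Lin, Asymptotic analysis of boundary layer solutions to Poisson--Boltzmann type equations in general bounded smooth domains, arXiv:2506.20953.

\bibitem{Sch} O.~Schnitzer, Ray-theory approach to electrical-double-layer interactions, \emph{Phys. Rev. E} 91 (2015), 022307.

\bibitem{SM} O.~Schnitzer and M.~Morozov, A generalized Derjaguin approximation for electrical-double-layer interactions at arbitrary separations, \emph{J. Chem. Phys.} 142 (2015), 244102.

\bibitem{Stark} H.~Stark, Geometric view on colloidal interactions above the nematic-isotropic phase transition, \emph{Phys. Rev. E} 66 (2002), 041705.

\bibitem{SFY} H.~Stark, J.~Fukuda and H.~Yokoyama, Capillary condensation in liquid-crystal colloids, \emph{Phys. Rev. Lett.} 92 (2004), 205502.

\bibitem{White} L.~R.~White, On the Deryaguin approximation for the interaction of macrobodies, \emph{J. Colloid Interface Sci.} 95 (1983), 286--288.

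\bibitem{Widman} K.-O.~Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}

\end{document}
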